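\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Gamma Factors of Simple Supercuspidals]{On the Gamma Factors of a Simple Supercuspidal Representation: A Short Proof for Odd Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adrian's formula for the tamely twisted gamma factors of a simple supercuspidal representation of a $p$-adic odd orthogonal group. Up to a diagonal matrix, the Weyl element in the functional equation lies in the inducing subgroup. The dual Rankin--Selberg integral therefore needs no separate computation, and what remains is a check on a single vector.
\end{abstract}

\maketitle
\tableofcontents

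\section{Introduction}\label{intro}

Let $F$ be a $p$-adic field and let $G$ be the split group $SO_{2\ell+1}(F)$, with $\ell\geq1$. The simple supercuspidal representations of Gross and Reeder \cite{GR10} are compactly induced from characters, so they are a natural place to make the local Langlands correspondence explicit. For $G$ they have the form $\pi=\mathrm{ind}_K^G\chi$, with $K=\langle g_\chi\rangle I^+$. Here $I^+$ is the pro-unipotent radical of an Iwahori subgroup and $g_\chi$ is an involution. The pair $(K,\chi)$ depends on a uniformizer $\varpi$ and on the sign $\chi(g_\chi)$.

In order to identify the Langlands parameter of $\pi$, Adrian \cite{Adr16} computed the gamma factors of Soudry \cite{Sou93} for the tame twists of $\pi$. We reprove his main theorem.

\begin{thm}\label{main}
For every tamely ramified character $\tau$ of $F^\times$,
\[
\gamma(s,\pi\times\tau,\psi)=\chi(g_\chi)\,\tau(-\varpi)\,q^{1/2-s}.
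\]
\end{thm}

We treat all $\ell$ and all $p$. Two conventions in \cite{Adr16} need care. One is a sign in the dual integral, which decides between $\tau(-\varpi)$ and $\tau(\varpi)$. The other is a factor $2$ that must be inserted when $p=2$. We fix both in \S\ref{functional} and explain them in \S\ref{normalizations}. Theorem \ref{general} gives the answer for the other choices as well.

The gamma factor is the ratio of two integrals, $\Phi^*$ and $\Phi$. In \cite[\S\S6--7]{Adr16} they are evaluated separately. Each has its own support lemma, involving two double cosets, and the integrand of $\Phi^*$ is then found by a block matrix factorization. We replace the whole analysis of $\Phi^*$ by the identity
\[
w=\mathrm{diag}(-\varpi,I_{2\ell-1},-\varpi^{-1})\cdot g_\chi ,
\]
where $w$ is the Weyl element of the functional equation. On a $(K,\chi)$-eigenvector, the involution contributes $\chi(g_\chi)$ and the diagonal matrix contributes $\tau(-\varpi)q^{1/2-s}$. It only remains to see that $\Phi$ is nonzero and independent of $s$ and $\tau$ on this vector.

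The idea of reading an epsilon factor from the eigenvalue of an involution comes from the theory of newforms \cite{AtL70}. It was used for $GSp_4$ by Roberts and Schmidt \cite{RS07}, and for $SO_{2\ell+1}$ by Tsai \cite{Tsa13} and Cheng \cite{Che21}. The integrals of a newform vanish when $\tau$ is ramified, so we apply the idea to the Whittaker function chosen in \cite{Adr16} instead. No result about newforms is needed. Our one lemma is the evaluation of $\Phi$ from \cite[\S6]{Adr16}, which we reprove by a variant of the last-row comparison in \cite[\S7]{Adr16}. For $GSp_4$, Pitale, Saha and Schmidt \cite[\S2.2, Proposition 3.4]{PSS23} computed the corresponding integral, and noted that $g_\chi$ is a diagonal multiple of an Atkin--Lehner element.

For odd $p$ one can also approach the gamma factors through Oi's determination of the endoscopic lift of $\pi$ \cite{Oi19} and the formula for $GL_{2\ell}$ in \cite{AL16}. That route rests on Arthur's classification and on twisted character computations. For the Langlands parameter itself, including the case $p=2$, see \cite{AHKO23}.

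The paper is arranged as follows. After fixing notation in \S\ref{notation}, we define the gamma factor in \S\ref{functional} and the representation $\pi$ in \S\ref{ssc}. The proof occupies \S\ref{phi} and \S\ref{gamma}, and \S\ref{normalizations} compares conventions. We quote only the functional equation that defines $\gamma$ and the construction that defines $\pi$.

\section{Notation}\label{notation}

We write $\mathfrak o$ for the ring of integers of $F$, $\mathfrak p$ for its maximal ideal, and $q$ for the order of $\mathfrak o/\mathfrak p$. Let $\varpi$ be any uniformizer, so that $|\varpi|=q^{-1}$. Let $\psi$ be a character of $F$ whose kernel contains $\mathfrak p$ but not $\mathfrak o$. A character of $F^\times$ is \emph{tamely ramified} if it is trivial on $1+\mathfrak p$; it need not be unitary. The Haar measures on $F$ and $F^\times$ are arbitrary. Put
\[
\kappa=1\ \text{ if $p$ is odd},\qquad \kappa=2\ \text{ if $p=2$}.
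\]

Let $J$ be the antidiagonal matrix of size $2\ell+1$ with antidiagonal entries $1$, and let $G=\{g\in SL_{2\ell+1}(F):{}^tgJg=J\}$. Its upper triangular unipotent subgroup $U$ carries the character $\psi(u)=\psi(\sum_{i=1}^{\ell}u_{i,i+1})$. Note that $U$ fixes the first standard basis vector $e_1$. For a function $W$ on $G$ we write $(g\cdot W)(h)=W(hg)$.

\section{The functional equation for $SO_{2\ell+1}\times GL_1$}\label{functional}

In this section we state Soudry's functional equation and express it through a single Weyl element. For $a,t\in F^\times$ and a column $y\in F^{\ell-1}$, define elements of $G$ by $j(a)=\mathrm{diag}(a,I_{2\ell-1},a^{-1})$ and
\[
\overline x(y)=\begin{pmatrix}
1&&&&\\ y&I_{\ell-1}&&&\\ &&1&&\\ &&&I_{\ell-1}&\\ &&&y'&1
\end{pmatrix},
\qquad
w_t=\begin{pmatrix}&&t\\ &-I_{2\ell-1}&\\ t^{-1}&&\end{pmatrix},
\]
where $y'=-(y_{\ell-1},\dots,y_1)$. When $\ell=1$ the variable $y$ is absent.

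Let $\pi$ be an irreducible generic representation of $G$, with Whittaker model $\mathcal W(\pi,\psi)$. Let $\tau$ be a character of $F^\times$ and set $\mu=\tau|\cdot|^{s-1/2}$. For $GL_1$, the intertwining operator in Soudry's construction is the identity and the exterior square factor is $1$. His two integrals, for $W\in\mathcal W(\pi,\psi)$, are then
\begin{align*}
\Phi(W,\mu)&=\int_{F^\times}\int_{F^{\ell-1}}W(\overline x(y)j(a))\,\mu(a)\,dy\,d^\times a,\\
\Phi^*(W,\mu)&=\tau(b)\int_{F^\times}\int_{F^{\ell-1}}W(\hat c\,\overline x(y)j(a)\,\delta_o\omega')\,\mu(a)^{-1}\,dy\,d^\times a .
\end{align*}
Here, as in \cite[\S3]{Adr16},
\[
\hat c=\mathrm{diag}(1,-I_{\ell-1},1,-I_{\ell-1},1),\qquad \delta_o=\mathrm{diag}(I_\ell,-1,I_\ell),
\]
and $\omega'$ is the permutation matrix exchanging the first and last coordinates. The sign $b=\pm1$ is a convention (see Remark \ref{sign}).

\begin{thm}[{\cite[\S10.1]{Sou93}}]\label{soudry}
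Each of these integrals converges for $s$ in a half-plane and continues meromorphically. There is a meromorphic function $\gamma$ of $s$ such that $\Phi^*(W,\mu)=\gamma\,\Phi(W,\mu)$ for all $W\in\mathcal W(\pi,\psi)$.
\end{thm}

For $c\in F^\times$ we have
\begin{equation}\label{shift}
w_{ct}=j(c)w_t,\qquad \Phi(j(c)\cdot W,\mu^{-1})=\mu(c)\,\Phi(W,\mu^{-1}),
\end{equation}
the second by the substitution $a\mapsto ac^{-1}$. Also $\hat c\,\overline x(y)j(a)=\overline x(-y)j(a)\hat c$ and $\hat c\,\delta_o\omega'=w_1$. Substituting $y\mapsto-y$ gives
\[
\Phi^*(W,\mu)=\tau(b)\,\Phi(w_1\cdot W,\mu^{-1})=\Phi(w_b\cdot W,\mu^{-1}).
\]
By Theorem \ref{soudry} and \eqref{shift}, every $t\in F^\times$ thus gives a functional equation
\begin{equation}\label{fe}
\Phi(w_t\cdot W,\mu^{-1})=\gamma_t(s,\pi\times\tau,\psi)\,\Phi(W,\mu),
\end{equation}
and $\gamma_b$ is the factor of Theorem \ref{soudry}. The factor in Theorem \ref{main} is
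\[
\gamma(s,\pi\times\tau,\psi)=\gamma_{-1/\kappa}(s,\pi\times\tau,\psi).
\]
For odd $p$ this is $\Phi^*/\Phi$ with $b=-1$, the ratio computed in \cite{Adr16}.

\section{The simple supercuspidals and their Whittaker functions}\label{ssc}

In this section we recall the construction of $\pi$ and choose a vector in it. Let $d=\mathrm{diag}(I_{\ell+1},\kappa I_\ell)$, which is the identity for odd $p$. Let $I^+$ be the group of $k\in G$ such that $d^{-1}kd$ has entries in $\mathfrak o$ and is upper triangular unipotent modulo $\mathfrak p$. Set
\[
\chi(k)=\psi\Big(\sum_{i=1}^{\ell}k_{i,i+1}+\frac{k_{2\ell,1}}{\kappa\varpi}\Big)\quad(k\in I^+),
\qquad g_\chi=w_{1/(\kappa\varpi)}.
\]
Then $\chi$ is a character of $I^+$, and the involution $g_\chi$ normalizes the pair $(I^+,\chi)$. A choice of sign $\chi(g_\chi)$ extends $\chi$ to $K=I^+\sqcup g_\chi I^+$. The compactly induced representation $\pi=\mathrm{ind}_K^G\chi$ is irreducible and supercuspidal, and varying $\varpi$ and the sign gives all the simple supercuspidals of $G$. See \cite[\S2.2]{AHKO23}, whose matrices differ from ours by conjugation by a diagonal matrix of signs.

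Every $k\in I^+$ satisfies $ke_1\equiv e_1\pmod{\mathfrak p}$, so the last coordinate of $g_\chi ke_1$ is $\kappa\varpi k_{11}\neq0$. Hence, for $k\in K$,
\begin{equation}\label{vector}
\text{$ke_1$ has last coordinate $0$}\ \Longrightarrow\ k\in I^+\text{ and }ke_1\equiv e_1\pmod{\mathfrak p}.
\end{equation}
In particular $U\cap K\subset I^+$, and so $\chi=\psi$ on $U\cap K$.

Let $f_0\in\pi$ be $\chi$ extended by zero, and give $U\cap K$ volume $1$. The Whittaker functional $f\mapsto\int_Uf(u)\psi(u)^{-1}du$ on $\pi$ takes the value $1$ at $f_0$. Thus $\pi$ is generic, and
\[
W_0(g)=\int_Uf_0(ug)\psi(u)^{-1}\,du
\]
belongs to $\mathcal W(\pi,\psi)$. By its definition,
\begin{equation}\label{whittaker}
W_0(1)=1,\qquad k\cdot W_0=\chi(k)W_0\ \ (k\in K),\qquad W_0=0\text{ outside }UK.
\end{equation}

\section{The computation of $\Phi(W_0,\mu)$}\label{phi}

In this section we evaluate the only integral that we need.

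\begin{lem}\label{constant}
For every tamely ramified character $\mu$ of $F^\times$,
\[
\Phi(W_0,\mu)=\mathrm{vol}(\mathfrak p)^{\ell-1}\,\mathrm{vol}(1+\mathfrak p).
\]
\end{lem}

\begin{proof}
Let $h=\overline x(y)j(a)$. If $W_0(h)\neq0$, then $h=uk$ with $u\in U$ and $k\in K$. Since $U$ fixes $e_1$,
\[
k^{-1}e_1=h^{-1}e_1={}^t(a^{-1},-y_1,\dots,-y_{\ell-1},0,\dots,0).
\]
By \eqref{vector}, $a\in1+\mathfrak p$ and every $y_i\in\mathfrak p$. Conversely, for such $a$ and $y$ the matrix $h=d^{-1}hd$ is congruent to the identity modulo $\mathfrak p$, so $h\in I^+$. Its entries $h_{i,i+1}$ and $h_{2\ell,1}$ vanish, so $W_0(h)\mu(a)=\chi(h)\mu(a)=1$.
\end{proof}

\section{The computation of the gamma factor}\label{gamma}

We can now prove Theorem \ref{main}, in every normalization at once.

\begin{thm}\label{general}
Let $\tau$ be tamely ramified and let $t\in F^\times$. Then
\[
\gamma_t(s,\pi\times\tau,\psi)=\chi(g_\chi)\,\tau(t\kappa\varpi)\,|t\kappa\varpi|^{s-1/2}.
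\]
Theorem \ref{main} is the case $t=-1/\kappa$.
\end{thm}

\begin{proof}
Since $w_t=j(t\kappa\varpi)g_\chi$, equations \eqref{whittaker} and \eqref{shift} give
\[
\Phi(w_t\cdot W_0,\mu^{-1})=\chi(g_\chi)\,\mu(t\kappa\varpi)\,\Phi(W_0,\mu^{-1}).
\]
By Lemma \ref{constant}, these integrals converge for all $s$, and $\Phi(W_0,\mu^{-1})=\Phi(W_0,\mu)\neq0$. Now compare with \eqref{fe}.
\end{proof}

\section{Normalizations}\label{normalizations}

This section is not used in the proof. It relates our conventions to those of \cite{Adr16}, which we cite throughout in its arXiv version.

\begin{rmk}\label{sign}
The sign $b$ is the case $n=1$ of a matrix printed in \cite[\S3]{Adr16} as $b_n=\mathrm{diag}(1,-1,\dots,-1,1)$. This suggests $b=1$. However, the proof of \cite[Theorem 7.2]{Adr16} evaluates $\tau$ at $-a^{-1}$, which means $b=-1$, and the formula stated there requires this choice. We have followed it. With $b=1$ and $p$ odd, Theorem \ref{general} gives $\chi(g_\chi)\tau(\varpi)q^{1/2-s}$. For the normalization that agrees with Shahidi's gamma factor, we refer to \cite{Kap15}.
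\end{rmk}

\begin{rmk}\label{dyadic}
The constant $\kappa$ does not appear in \cite{Adr16}. When $p=2$ it is needed to define $\pi$: the entry $k_{2\ell,1}$ lies in $2\mathfrak p$ for all $k\in I^+$ \cite[\S2.2]{AHKO23}, so without $\kappa$ the character $\chi$ would not be affine generic. The choice $t=-1/\kappa$ makes the matching change in the functional equation. Indeed,
\[
d^{-1}g_\chi d=w_{1/\varpi},\qquad d^{-1}w_{-1/\kappa}\,d=w_{-1},
\]
so in the basis used to define $I^+$ both matrices are the same as for odd $p$. If one keeps $t=-1$ when $p=2$, Theorem \ref{general} shows that the formula of Theorem \ref{main} is multiplied by $\tau(2)|2|^{s-1/2}$.
\end{rmk}

\end{document}
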